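\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A one-step proof of the Bonnet-Myers theorem on graphs]{A one-step proof of the Bonnet-Myers theorem for Bakry-\'Emery curvature on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, M\"unch and Peyerimhoff showed that a connected graph with Bakry-\'Emery curvature at least $K>0$ and vertex degree at most $D$ has diameter at most $2D/K$. We derive this sharp bound, and the distance estimate behind it, by expanding the square $\Gamma(f+\eps\Delta f)$. The proof uses no heat semigroup, and it is the same for finite and infinite graphs. We also give a short self-contained proof of their bound $\pi\sqrt{n/K}$ under $CD(K,n)$, which needs no semigroup theory for unbounded Laplacians.
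\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bonnet and Myers \cite{Myers}, a positive lower bound on the Ricci curvature of a complete connected manifold bounds its diameter. Graphs obey the same principle for several notions of curvature. For Ollivier's curvature the proof takes a few lines: one step of a random walk shrinks the distance between two points by a definite factor, while moving each of them only a little (see \cite[Proposition~23]{Ollivier} and \cite[Theorem~4.1]{LLY}).

For the curvature of Bakry and \'Emery \cite{BE}, a diameter bound was found by Fathi and Shu \cite{FS}, and the sharp one by Liu, M\"unch and Peyerimhoff \cite{LMP}. The proof in \cite{LMP} starts from a gradient estimate for the heat semigroup and integrates it over all times. The later proofs and extensions known to us also go through this estimate (see \cite{Kamtue,LMPR,MR} and, recently, \cite[Section~2]{Chen}).

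The purpose of this note is to show that one step suffices for Bakry-\'Emery curvature too. If $\Gamma f\le1$, the curvature condition says almost directly that $\Gamma(f+\eps\Delta f)\le1-2K\eps+O(\eps^2)$. The resistance metric is a supremum over exactly these functions $f$. It is therefore bounded by a smaller multiple of itself plus the length of the step, and this gives the theorem.

\subsection{Organization and main results}
Subsection~1.2 contains the definitions and three elementary inequalities. In Section~2 we prove both diameter bounds of \cite{LMP}, with the original hypotheses and constants.

The main one (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) concerns graphs with $CD(K,\infty)$, $K>0$, and maximal vertex degree $D<\infty$. It reads
\[
\rho(x,y)\le\frac{\sqrt{2\Deg(x)}+\sqrt{2\Deg(y)}}{K}
\qquad\text{and}\qquad
\diam_d(G)\le\frac{2D}{K},
\]
where $\rho$ is the resistance metric and $d$ is the combinatorial metric.

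The other (Theorem~\ref{thm:dim}) concerns complete graphs with non-degenerate measure and $CD(K,n)$, $n<\infty$. It assumes no degree bound and reads
\[
\diam_\rho(G)\le\pi\sqrt{\frac nK}.
\]
Here we first show, by solving one Poisson equation, that the graph is finite. What remains is a computation with a matrix exponential.

No result from the literature on curvature is used in the proofs. Subsection~2.3 compares them with the earlier ones and records which ideas are borrowed.

\subsection{Setup and notation}
A \emph{graph} $G=(V,w,m)$ consists of a countable set $V$, a symmetric function $w:V^2\to[0,\infty)$ vanishing on the diagonal, and a function $m:V\to(0,\infty)$. Vertices $x,y$ are \emph{adjacent} if $w(x,y)>0$. Throughout, graphs are connected, and each vertex has finitely many neighbors. With $q(x,y):=w(x,y)/m(x)$, put
\[
\Delta f(x):=\sum_y q(x,y)\bigl(f(y)-f(x)\bigr),\qquad
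\Deg(x):=\sum_y q(x,y),\qquad D:=\sup_x\Deg(x).
\]

\begin{defn}[Curvature]
For $f,g:V\to\IR$, let
\[
\Gamma(f,g)(x):=\frac12\sum_y q(x,y)\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr),
\]
so that $2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f$. Set $\Gamma f:=\Gamma(f,f)$ and
\[
\Gamma_2f:=\tfrac12\Delta\Gamma f-\Gamma(f,\Delta f).
\]
For $K\in\IR$ and $n\in(0,\infty]$, the condition $CD(K,n)$ means that $\Gamma_2f\ge\frac1n(\Delta f)^2+K\Gamma f$ for every $f:V\to\IR$.
\end{defn}

We write $L(f):=\sup_x\sqrt{\Gamma f(x)}$. This is a seminorm on the functions for which it is finite.

\begin{defn}[Metrics]
The \emph{combinatorial metric} $d(x,y)$ is the least number of edges in a path from $x$ to $y$. The \emph{resistance metric} is
\[
\rho(x,y):=\sup\{f(y)-f(x):L(f)\le1\}.
\]
Their suprema over $x,y\in V$ are denoted by $\diam_d(G)$ and $\diam_\rho(G)$.
\end{defn}

\begin{lemma}[Elementary inequalities]\label{lem:basic}
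Let $x,y\in V$ and $L(f)<\infty$. Then:
\begin{enumerate}
\item[(a)] $|\Delta f(x)|\le\sqrt{2\Deg(x)}\,L(f)$;
\item[(b)] $\rho(x,y)<\infty$ and $|f(y)-f(x)|\le L(f)\,\rho(x,y)$;
\item[(c)] $d(x,y)\le\sqrt{D/2}\,\rho(x,y)$ if $D<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Cauchy-Schwarz inequality. If $L(g)\le1$, then $|g(z')-g(z)|\le\sqrt{2/q(z,z')}$ for adjacent $z,z'$, and summing along a path gives $\rho(x,y)<\infty$. The inequality in (b) follows by inserting $\pm f/c$, with $c>L(f)$, into the definition of $\rho$. For (c), apply (b) to $d(x,\cdot)$. This function changes by at most $1$ along an edge, so $L(d(x,\cdot))\le\sqrt{D/2}$.
\end{proof}

\section{Bonnet-Myers bounds from the curvature-dimension condition}

We treat $CD(K,\infty)$ first and $CD(K,n)$ second. The two arguments are independent of each other. The comparison with earlier work comes last.

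\subsection{The diameter under $CD(K,\infty)$}

\begin{theorem}[Distance bound, {\cite[Theorem~2.1]{LMP}}]\label{thm:main}
Let $G$ satisfy $CD(K,\infty)$ with $K>0$, and let $D<\infty$. Then for all $x,y\in V$,
\[
K\rho(x,y)\le\sqrt{2\Deg(x)}+\sqrt{2\Deg(y)}.
\]
\end{theorem}

\begin{proof}
Call the right-hand side $S$, and let $0<\eps\le1/(D+2K)$. Take any $f$ with $\Gamma f\le1$ and put $g:=f+\eps\Delta f$.

Lemma~\ref{lem:basic}(a) gives $|\Delta f|\le\sqrt{2D}$, so $\Gamma(\Delta f)\le\frac D2\,(2\sqrt{2D})^2=4D^2$. From $\Gamma f\le1$ we also get $\Delta\Gamma f\le D(1-\Gamma f)$. Hence, by $CD(K,\infty)$,
\begin{align*}
\Gamma g&=\Gamma f+2\eps\,\Gamma(f,\Delta f)+\eps^2\,\Gamma(\Delta f)\\
&\le\Gamma f+\eps\,(\Delta\Gamma f-2K\Gamma f)+4\eps^2D^2\\
&\le\bigl(1-\eps(D+2K)\bigr)\Gamma f+\eps D+4\eps^2D^2\\
&\le1-2\eps K+4\eps^2D^2.
\end{align*}
Since $\sqrt s\le(1+s)/2$, this yields
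\begin{equation}\label{eq:step}
L(g)\le1-\eps K+2\eps^2D^2.
\end{equation}
By parts (b) and (a) of Lemma~\ref{lem:basic},
\begin{align*}
f(y)-f(x)&=g(y)-g(x)+\eps\bigl(\Delta f(x)-\Delta f(y)\bigr)\\
&\le(1-\eps K+2\eps^2D^2)\,\rho(x,y)+\eps S.
\end{align*}
The supremum of the left-hand side over $f$ is the finite number $\rho(x,y)$. Subtracting it and dividing by $\eps$ gives $(K-2\eps D^2)\rho(x,y)\le S$. Now let $\eps\to0$.
\end{proof}

\begin{corollary}[Diameter bound, {\cite[Corollary~2.2]{LMP}}]\label{cor:main}
If $G$ satisfies $CD(K,\infty)$ with $K>0$, then
\[
\diam_d(G)\le\frac{2D}K.
\]
\end{corollary}

\begin{proof}
We may assume $D<\infty$. Lemma~\ref{lem:basic}(c) and Theorem~\ref{thm:main} then give
\[
d(x,y)\le\sqrt{\frac D2}\cdot\frac{2\sqrt{2D}}K=\frac{2D}K.\qedhere
\]
\end{proof}

As noted in \cite{LMP}, hypercubes attain this bound: with unit weights they have $K=2$ and diameter $D$.

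\subsection{The diameter under $CD(K,n)$}

Following \cite{HL}, we call $m$ \emph{non-degenerate} if $m_0:=\inf_xm(x)>0$. We call $G$ \emph{complete} if there is a nondecreasing sequence of finitely supported functions $\eta_k$ with $\eta_k\to1$ pointwise and $\Gamma\eta_k\le1/k$.

Non-degeneracy forces the gradient of a function of finite energy to attain its maximum. We use the curvature condition at that one vertex.

\begin{lemma}[Functions of mean zero]\label{lem:poisson}
Let $G$ have non-degenerate measure and satisfy $CD(K,\infty)$ with $K>0$. If $f$ is finitely supported and $\sum_zm(z)f(z)=0$, then for all $x\in V$,
\[
|f(x)|\le\frac{\sqrt{2\Deg(x)}}K\,L(f).
\]
\end{lemma}

\begin{proof}
Let $Q(u,v):=\sum_zm(z)\Gamma(u,v)(z)$, and let $\mathcal H$ be the space of all $u$ with $u(x)=0$ and $Q(u,u)<\infty$. As $L(u)^2\le Q(u,u)/m_0$, Lemma~\ref{lem:basic}(b) shows that $Q$ is an inner product on $\mathcal H$ for which point evaluations are continuous. By Fatou's lemma, $\mathcal H$ is a Hilbert space. The Riesz representation theorem provides $u\in\mathcal H$ with
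\[
Q(u,v)=\sum_zm(z)f(z)v(z)\qquad\text{for all }v\in\mathcal H.
\]
Adding a constant to $v$ changes neither side, so we may take for $v$ the indicator function of any vertex $z$. By the symmetry of $w$, the left-hand side is then $-m(z)\Delta u(z)$. Thus $\Delta u=-f$.

Since $Q(u,u)<\infty$ and $m_0>0$, the set $\{\Gamma u\ge\delta\}$ is finite for each $\delta>0$. So $\Gamma u$ attains its supremum at some vertex $z$. There $\Delta\Gamma u(z)\le0$, whence
\[
K\,L(u)^2=K\,\Gamma u(z)\le\Gamma_2u(z)\le\Gamma(u,f)(z)\le L(u)L(f).
\]
Therefore $L(u)\le L(f)/K$, and Lemma~\ref{lem:basic}(a) applied to $u$ gives the assertion.
\end{proof}

\begin{corollary}[Finiteness]\label{cor:finite}
A complete graph with non-degenerate measure that satisfies $CD(K,\infty)$ with $K>0$ is finite.
\end{corollary}

\begin{proof}
If $V$ is infinite, then $M_l:=\sum_zm(z)\eta_l(z)\to\infty$ by monotone convergence. Fix $x$ and $k$. For large $l$, Lemma~\ref{lem:poisson} applies to $f=\eta_k-(M_k/M_l)\eta_l$, and $L(f)\le k^{-1/2}+|M_k|/M_l$. Letting $l\to\infty$ gives
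\[
|\eta_k(x)|\le\frac{\sqrt{2\Deg(x)}}{K\sqrt k}.
\]
This contradicts $\eta_k(x)\to1$.
\end{proof}

\begin{theorem}[Diameter bound in finite dimension, {\cite[Theorem~2.4]{LMP}}]\label{thm:dim}
Let $G$ be complete with non-degenerate measure, and let it satisfy $CD(K,n)$ with $K>0$ and $n<\infty$. Then
\[
\diam_\rho(G)\le\pi\sqrt{\frac nK}.
\]
\end{theorem}

\begin{proof}
Since $CD(K,n)$ implies $CD(K,\infty)$, the graph is finite by Corollary~\ref{cor:finite}, and $\Delta$ is a matrix. Given $f$ with $\Gamma f\le1$, put $u_t:=e^{t\Delta}f$ and
\[
H_t:=e^{2Kt}\,\Gamma u_t+\frac{e^{2Kt}-1}{Kn}\,(\Delta u_t)^2.
\]
The definitions of $\Gamma_2$ and $\Gamma$ give $(\partial_t-\Delta)\Gamma u_t=-2\Gamma_2u_t$ and $(\partial_t-\Delta)(\Delta u_t)^2=-2\Gamma(\Delta u_t)\le0$. Hence
\[
(\partial_t-\Delta)H_t\le2e^{2Kt}\Bigl(K\Gamma u_t+\frac1n(\Delta u_t)^2-\Gamma_2u_t\Bigr)\le0.
\]
For $\delta,T>0$, the maximum of $H_t(z)-\delta t$ over $[0,T]\times V$ cannot occur at a time $t>0$, for there we would have $\partial_tH_t(z)\ge\delta$ and $\Delta H_t(z)\le0$. As $H_0=\Gamma f\le1$ and $\delta,T$ are arbitrary, $H_t\le1$ for all $t\ge0$.

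The first term of $H_t$ now gives $L(u_t)\le e^{-Kt}$. The second term bounds $\partial_tu_t=\Delta u_t$, and with the substitution $e^{-Kt}=\cos\theta$ we obtain
\[
|u_T-f|\le\int_0^\infty\sqrt{\frac{Kn}{e^{2Kt}-1}}\,dt=\frac\pi2\sqrt{\frac nK}.
\]
By Lemma~\ref{lem:basic}(b), it follows that $f(y)-f(x)\le\pi\sqrt{n/K}+e^{-KT}\rho(x,y)$ for all $x,y\in V$. Let $T\to\infty$ and take the supremum over $f$.
\end{proof}

\subsection{Comparison with earlier proofs}

The proof of Theorem~\ref{thm:main} in \cite{LMP} needs the heat semigroup $P_t$ on bounded functions and the estimate
\begin{equation}\label{eq:grad}
\Gamma P_tf\le e^{-2Kt}P_t\Gamma f.
\end{equation}
This estimate is quoted from \cite{LinLiu}, and its proof differentiates $s\mapsto P_s\Gamma P_{t-s}f$. One then reduces to bounded $f$, integrates $\partial_tP_tf$ in time, and checks that $P_tf(y)-P_tf(x)\to0$. The proof above has none of these steps. Inequality \eqref{eq:step} may be viewed as a first-order form of \eqref{eq:grad}, and first order is enough because $\rho(x,y)$ stands on both sides of the final estimate.

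\begin{rem}
The pattern of that final estimate is Ollivier's \cite[Proposition~23]{Ollivier}, with the seminorm $L$ in place of the Lipschitz constant. The limit of very lazy walks is taken as in \cite{LLY}. For Bakry-\'Emery curvature, a supremum of resistance type is absorbed in a similar way in \cite[Section~3]{LMPR}, but with the semigroup at time $1/K$ and with constants that are not sharp. Chen \cite{Chen} iterates discrete-time contraction inequalities for variances, which he proves from combinatorial hypotheses. We are not aware of an earlier proof of Theorem~\ref{thm:main} or Corollary~\ref{cor:main} that avoids \eqref{eq:grad}. Lemma~\ref{lem:basic} collects facts already used in \cite{LMP}.
\end{rem}

The proof of Theorem~\ref{thm:dim} in \cite{LMP} rests on the semigroup characterization of $CD(K,n)$ for unbounded Laplacians due to Gong and Lin \cite{GL}, extended by an approximation argument. That characterization in turn depends on the Caccioppoli and summability estimates of Hua and Lin \cite{HL}. Lemma~\ref{lem:poisson} and Corollary~\ref{cor:finite} replace all of this.

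\begin{rem}
For Theorem~\ref{thm:dim} the simplification lies in the reduction to finite graphs, and the heat flow is still used afterwards. The quantity $H_t$ is read off from \cite[Lemma~2.3]{LMP}, and the closing integration is the one in \cite{LMP}. Evaluating a Bochner inequality at a maximum point is Bernstein's classical method. Finiteness under positive curvature is itself known, by work of Shuang Liu \cite{Liu}. Keller and M\"unch \cite[Section~6]{KM} prove a related statement by inserting the cut-off functions into \eqref{eq:grad}, where we insert them into a Poisson equation.
\end{rem}

\end{document}
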